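\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand\I{\mathrm{i}}
\newcommand\E[1]{\mathrm{e}^{#1}}
\newcommand\hr{\mathbf{R}}
\newcommand\hc{\mathbf{C}}
\newcommand\hq{\mathbf{Q}}
\newcommand\hT{\mathbf{T}}
\newcommand\cI{\mathcal{I}}
\newcommand\cZ{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}

\title{Sharp conditions for global solutions of a nonlocal derivative
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the nonlocal derivative nonlinear Schr\"odinger equation, a Darboux
transformation of degree $2n$ with eigenvalues of argument $\pi/4$ is known to
turn the zero solution into a global bounded one if its $n$ parameters are all
small enough or all large enough. We find the exact condition. The solution is
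global and bounded whenever one of $2^n$ explicit $n\times n$ matrices has norm
less than one. For nonresonant eigenvalues, hence for almost all, this is also
necessary. If the least of the norms exceeds one, the solution has poles
throughout space-time. If it equals one, the solution is unbounded, and for
$n\ge2$ this case contains solutions that are smooth on the whole plane.
\end{abstract}

\section{Introduction}

The nonlocal nonlinear Schr\"odinger equation of Ablowitz and Musslimani
\cite{AM} has been followed by many other nonlocal integrable equations. Their
multi-soliton solutions often collapse \cite{Yang}, and sufficient conditions
for regularity have been sought in several cases, see e.g.\ \cite{THL}. Zhou
\cite{Zhou} introduced the nonlocal derivative nonlinear Schr\"odinger equation
\begin{equation}
 \I q_t(x,t)=q_{xx}(x,t)+\varepsilon\big(q(x,t)^2q^*(-x,t)\big)_x
 \qquad(\varepsilon=\pm1),\label{eq:DNLS}
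\end{equation}
where ${}^*$ is complex conjugation, and constructed its Darboux
transformations. The transformation of degree $2n$ of the zero solution depends
on eigenvalues $\mu_j$ and constants $c_j$ $(j=1,\dots,n)$. His main theorem
says that, for $\mu_j=a_j\E{\pi\I/4}$ with distinct $a_j>0$, there is a
$\delta>0$ such that the new solution is global and bounded if all
$|c_j|<\delta$. He also notes that all $|c_j|$ may be taken large instead. The
proof is by continuity and gives neither a value of $\delta$ nor a necessary
condition.

Further explicit solutions of (\ref{eq:DNLS}) and its relatives are given in
\cite{SSZ,MK}. The Cauchy problem has a global solution for small decaying data
\cite{LLF}. For a gauge equivalent equation and data with one-sided Fourier
spectrum, there are global solutions in spaces of generalized functions
\cite{CLW,NW} and local solutions in periodic Sobolev spaces \cite{Kondo}.
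These results do not decide which of Zhou's solutions are regular, and we know
of no earlier sharp condition for $n\ge2$.

In this paper we give such a condition for every $n$. Let all $c_j\neq0$. For
$s\in\{1,-1\}^n$ put
\begin{equation}
 b_j=s_ja_j^2,\quad
 \rho_j=|c_j|^{s_j}\prod_{l\ne j}\Big|\frac{b_j+b_l}{b_j-b_l}\Big|,\quad
 M_s=\bigg(\frac{2a_i^{1/2}a_j^{3/2}\sqrt{\rho_i\rho_j}}{b_i+b_j}
 \bigg)_{1\le i,j\le n},\label{eq:M}
\end{equation}
and, with $\|\cdot\|$ the Euclidean operator norm,
\begin{equation}
 m=\min_s\|M_s\|.\label{eq:m}
\end{equation}
We call $a=(a_1,\dots,a_n)$ \emph{nonresonant} if $a_1^2,\dots,a_n^2$ are
linearly independent over $\hq$ and so are $a_2^4-a_1^4,\dots,a_n^4-a_1^4$.
Almost every $a$ is nonresonant. We prove that $m<1$ always gives a global
bounded solution. For nonresonant $a$, the solution is unbounded if $m=1$ and
has poles if $m>1$. The admissible constants $c_j$ then form exactly $2^n$
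regions, two of which contain Zhou's cases, and the best $\delta$ is explicit.

Section~\ref{sect:LP} recalls the Lax pair. In Section~\ref{sect:DT} the
Darboux transformation is written as an interpolation problem, and the
singularities are identified with the zeros of a Hankel determinant.
Section~\ref{sect:torus} studies this determinant on a torus, and
Section~\ref{sect:eg} contains examples. The main theorem is proved in
Section~\ref{sect:global}. Passing from an exponential sum to a torus by
Kronecker's theorem is classical, see e.g.\ \cite{AH}. The winding numbers in
Section~\ref{sect:torus} are those of the order map for amoebas \cite{FPT}. The
existence of poles relies on a transcendence theorem of Ax \cite{Ax}.

\section{Lax pair and its reduction}\label{sect:LP}

We use the Kaup--Newell Lax pair \cite{KN} $\Phi_x=U\Phi$, $\Phi_t=V\Phi$ in
the normalization of \cite{Zhou}:
\begin{equation}
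 U=\lambda^2J+\lambda P,\qquad
 V=-2\I(\lambda^4J+\lambda^3P+\lambda^2Q_2+\lambda Q_3),\label{eq:UV}
\end{equation}
where $J=\mathrm{diag}(1,-1)$ and
\begin{equation}
 P=\begin{pmatrix}0&q\\r&0\end{pmatrix},\quad Q_2=-\frac{qr}2J,\quad
 Q_3=\frac12\begin{pmatrix}0&q_x-q^2r\\-r_x-qr^2&0\end{pmatrix}.
 \label{eq:PQ}
\end{equation}
The equation $U_t-V_x+[U,V]=0$ is equivalent to
\begin{equation}
 \I q_t=q_{xx}-(q^2r)_x,\qquad -\I r_t=r_{xx}+(qr^2)_x,\label{eq:sys}
\end{equation}
which becomes (\ref{eq:DNLS}) when $r(x,t)=-\varepsilon q^*(-x,t)$.

Fix distinct positive numbers $a_1,\dots,a_n$, and let
$\cI=\{\pm1,\dots,\pm n\}$. For $j=1,\dots,n$ and $\alpha\in\cI$ put
\[
 k_j=a_j^2,\quad y_{\pm j}=\pm k_j,\quad
 \lambda_{\pm j}=a_j\E{\pm\pi\I/4},\quad
 \kappa_\alpha=\lambda_\alpha^2=\I y_\alpha,\quad
 \Pi(y)=\prod_{\alpha\in\cI}(y-y_\alpha).
\]
For $q=r=0$ and $\lambda=\lambda_\alpha$, the ratio of the second entry of a
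solution of the Lax pair to the first is
\begin{equation}
 \sigma_\alpha(x,t)=\gamma_\alpha\E{-\I\varphi_\alpha(x,t)},\qquad
 \varphi_\alpha=2y_\alpha x+4y_\alpha^2t.\label{eq:sigma}
\end{equation}
We take the constants $\gamma_\alpha$ nonzero. Products and exponentials of
vectors indexed by $\cI$ are taken entrywise. Define an involution by
$\sigma^\sharp_\alpha=\varepsilon/\sigma_{-\alpha}^*$. The nonlocal reduction
corresponds to
\begin{equation}
 \gamma_j=c_j,\qquad\gamma_{-j}=\varepsilon/c_j^*\qquad(j=1,\dots,n),
 \label{eq:red}
\end{equation}
for which $\sigma(x,t)^\sharp=\sigma(-x,t)$.

\section{Darboux transformation of degree $2n$}\label{sect:DT}

\subsection{The unreduced system}

For any $\sigma\in(\hc\setminus\{0\})^{\cI}$ we look for
\[
 G(\lambda)=\begin{pmatrix}A(\lambda^2)&\lambda B(\lambda^2)\\
 \lambda C(\lambda^2)&D(\lambda^2)\end{pmatrix},\qquad A(0)=D(0)=1,
\]
where $A,D$ are polynomials of degree at most $n$ and $B,C$ are polynomials of
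degree at most $n-1$, such that for all $\alpha\in\cI$
\begin{align}
 A(\kappa_\alpha)+\lambda_\alpha\sigma_\alpha B(\kappa_\alpha)&=0,
 \label{eq:row1}\\
 \lambda_\alpha C(\kappa_\alpha)+\sigma_\alpha D(\kappa_\alpha)&=0.
 \label{eq:row2}
\end{align}
This is the usual description of a Darboux matrix by its kernels, cf.\
\cite{Imai,Steudel}. Let
\begin{equation}
 \nu_\alpha=\frac{\sigma_\alpha}{\lambda_\alpha\Pi'(y_\alpha)},\qquad
 \tau(\sigma)=\det\Big(\sum_{\alpha\in\cI}\nu_\alpha y_\alpha^{i+j}
 \Big)_{0\le i,j<n}=\sum_{|K|=n}V_K^2\prod_{\alpha\in K}\nu_\alpha.
 \label{eq:tau}
\end{equation}
Here $K\subset\cI$, $V_K$ is the Vandermonde determinant of
$(y_\alpha)_{\alpha\in K}$, and the last equality is the Cauchy--Binet formula.
We call $\sigma$ \emph{regular} if $\tau(\sigma)\tau(\sigma^\sharp)\ne0$.

\begin{lemma}\label{lemma:interp}
The systems (\ref{eq:row1}) and (\ref{eq:row2}) are both solvable if and only
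if $\sigma$ is regular. The solution is then unique, and
\begin{equation}
 AD-\kappa BC=\prod_{\alpha\in\cI}(1-\kappa/\kappa_\alpha).\label{eq:det}
\end{equation}
\end{lemma}

\begin{proof}
The system (\ref{eq:row1}) has $2n$ equations and $2n$ unknowns. Its
homogeneous version, in which $A(0)=0$, says that the numbers
$z_\alpha=\sigma_\alpha B(\kappa_\alpha)/\lambda_\alpha$ are the values at the
nodes $y_\alpha$ of a polynomial of degree less than $n$. This holds exactly
when $\sum_\alpha z_\alpha y_\alpha^l/\Pi'(y_\alpha)=0$ for $0\le l<n$. Thus
(\ref{eq:row1}) is uniquely solvable if and only if $\tau(\sigma)\ne0$.

Write $A^\sharp(\kappa)=A(\kappa^*)^*$. Complex conjugation shows that
\begin{equation}
 (A,B)\text{ solves (\ref{eq:row1}) for }\sigma^\sharp\iff
 (C,D)=(\varepsilon B^\sharp,A^\sharp)\text{ solves (\ref{eq:row2}) for }
 \sigma.\label{eq:conj}
\end{equation}
So (\ref{eq:row2}) is uniquely solvable if and only if
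$\tau(\sigma^\sharp)\ne0$.

Suppose now that both systems are solvable. The polynomial $AD-\kappa BC$ has
degree at most $2n$, vanishes at each $\kappa_\alpha$ and equals $1$ at $0$.
This gives (\ref{eq:det}). Let $(\hat A,\hat B)$ solve the homogeneous version
of (\ref{eq:row1}). Then $\hat AB-A\hat B$ has degree less than $2n$ and
vanishes at each $\kappa_\alpha$. Also $\hat AD-\kappa\hat BC$ has degree at
most $2n$ and vanishes at each $\kappa_\alpha$ and at $0$. Both are therefore
zero, and
\[
 \hat A\,(AD-\kappa BC)=A(\hat AD-\kappa\hat BC)-\kappa C(\hat AB-A\hat B)=0.
\]
Hence $\hat A=\hat B=0$ and $\tau(\sigma)\ne0$. By (\ref{eq:conj}) the same
argument applies to $\sigma^\sharp$.
\end{proof}

Let $A_n,B_{n-1},C_{n-1},D_n$ be the coefficients of the indicated powers of
$\kappa$. By (\ref{eq:det}), $A_nD_n\ne0$. So
\begin{equation}
 q=-2B_{n-1}/D_n,\qquad r=2C_{n-1}/A_n\label{eq:qr}
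\end{equation}
are rational functions of $\sigma$ which are finite at regular points.

\begin{lemma}\label{lemma:lax}
Let $\sigma(x,t)$ be given by (\ref{eq:sigma}), with arbitrary nonzero
$\gamma_\alpha$.

(i) At regular points, (\ref{eq:qr}) solves (\ref{eq:sys}) and
$G_x=UG-\lambda^2GJ$.

(ii) For fixed $t$, the real $x$ at which $\sigma(x,t)$ is not regular are
isolated. At each of them, $q(\cdot,t)$ or $r(\cdot,t)$ has a pole.
\end{lemma}

\begin{proof}
(i) This is the standard dressing argument. Put
$\Psi=G\exp((\lambda^2x-2\I\lambda^4t)J)$. The zeros $\pm\lambda_\alpha$ of
$\det\Psi$ are simple, and the kernel of $\Psi$ there is spanned by the
constant vector $(1,\pm\gamma_\alpha)^T$. Hence $U=\Psi_x\Psi^{-1}$ and
$V=\Psi_t\Psi^{-1}$ are polynomials in $\lambda$. They vanish at $\lambda=0$
because $G(0)=I$. At infinity, $G_xG^{-1}$ and $G_tG^{-1}$ are bounded and
\[
 GJG^{-1}=J+P\lambda^{-1}+Q_2\lambda^{-2}+Q_3\lambda^{-3}+\cdots,
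\]
where the entries of $P$ are (\ref{eq:qr}), $Q_2$ is diagonal and $Q_3$ is
off-diagonal. This gives (\ref{eq:UV}). The identity $(GJG^{-1})^2=I$ gives
$Q_2$ as in (\ref{eq:PQ}). In $U_t-V_x+[U,V]=0$, the coefficient of $\lambda^3$
gives $Q_3$ as in (\ref{eq:PQ}), and that of $\lambda$ gives (\ref{eq:sys}).

(ii) By (\ref{eq:tau}), $\tau(\sigma)$ and $\tau(\sigma^\sharp)$ are
exponential sums in $x$. Neither vanishes identically, since $\sum_Ky_\alpha$
attains its maximum at only one $K$. So their zeros are isolated, and $q,r$ are
meromorphic in $x$. If $q$ and $r$ are bounded near $x_0$, the linear equation
$G_x=UG-\lambda^2GJ$ shows that $G$ has a limit as $x\uparrow x_0$ for each
$\lambda$. The limit solves (\ref{eq:row1}) and (\ref{eq:row2}) for
$\sigma(x_0,t)$, which is then regular by Lemma~\ref{lemma:interp}.
\end{proof}

\subsection{The nonlocal equation}

From now on we impose (\ref{eq:red}). By (\ref{eq:conj}),
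$r(\sigma)=-\varepsilon q(\sigma^\sharp)^*$. Hence
$q(x,t)=q(\sigma(x,t))$ solves (\ref{eq:DNLS}). The Darboux matrix of
\cite[Theorem~3]{Zhou} for the zero seed, divided by its constant scalar value
at $\lambda=0$, has the form of $G$ and satisfies (\ref{eq:row1}) and
(\ref{eq:row2}). By uniqueness, $q$ is the solution studied there.

The moduli $w_\alpha=|\nu_\alpha|$ do not depend on $(x,t)$. The phases
$\zeta_\alpha=\nu_\alpha/w_\alpha$ move on the torus
$\hT=\{\zeta\in\hc^{\cI}:|\zeta_\alpha|=1\}$ by
$\zeta(x,t)=\zeta(0,0)\E{-\I\varphi(x,t)}$. Put
\begin{equation}
 u_\alpha=w_\alpha|\Pi'(y_\alpha)|=|\gamma_\alpha/\lambda_\alpha|,
 \qquad\text{so that}\quad u_ju_{-j}=a_j^{-2}.\label{eq:u}
\end{equation}
Writing $\zeta_K=\prod_{\alpha\in K}\zeta_\alpha$, we have $\tau=F(\zeta)$,
where
\begin{equation}
 F(\zeta)=\sum_{|K|=n}f_K\zeta_K,\qquad
 f_K=V_K^2\prod_{\alpha\in K}w_\alpha
 =\frac{\prod_{\alpha\in K}u_\alpha}
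 {\prod_{\alpha\in K,\,\beta\notin K}|y_\alpha-y_\beta|}>0.\label{eq:F}
\end{equation}
Let $\cZ$ be the zero set of $F$ in $\hT$. Let $\Omega$ be the closure of
$\{\E{\I\theta}\zeta(x,t):\theta,x,t\in\hr\}$.

\begin{theorem}\label{thm:orbit}
The solution $q$ is bounded if and only if $\Omega\cap\cZ=\emptyset$. In that
case it is real analytic and quasi-periodic on $\hr^2$, and all its derivatives
are bounded.
\end{theorem}

\begin{proof}
The points $\sigma$ corresponding to $\Omega$ form a compact
$\sharp$-invariant set. If $\Omega\cap\cZ=\emptyset$, they are all regular, so
$q(\sigma)$ is analytic near this set. This gives all the stated properties.

Conversely, suppose $|q(x,t)|\le q_0$ at all regular points. Then also
$|r|\le q_0$. Given $\omega\in\Omega$, choose $(x_l,t_l)$ such that
$\zeta(x_l,t_l)$ tends to a scalar multiple of $\omega$, and let
$\sigma^\infty=\lim\sigma(x_l,t_l)$. Then
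$\sigma(x_l+x,t_l)\to\sigma^\infty\E{-2\I yx}$. By continuity $|q|,|r|\le q_0$
at every regular point of the form $\sigma^\infty\E{-2\I yx}$. By
Lemma~\ref{lemma:lax}(ii) with $\gamma=\sigma^\infty$, the point
$\sigma^\infty$ is regular. Hence $F(\omega)\ne0$.
\end{proof}

Nonresonance of $a$ means exactly that no nonzero integer vector $(n_\alpha)$
satisfies
\begin{equation}
 \sum_\alpha n_\alpha=\sum_\alpha n_\alpha y_\alpha
 =\sum_\alpha n_\alpha y_\alpha^2=0.\label{eq:res}
\end{equation}
Indeed, the middle sum involves only $n_j-n_{-j}$ and the other two only
$n_j+n_{-j}$. By Kronecker's theorem, $\Omega=\hT$ for nonresonant $a$.

\section{Zeros of the determinant on the torus}\label{sect:torus}

For $K\subset\cI$ with $|K|=n$, let $X_K$ be the invertible matrix with rows
$\sqrt{w_\alpha}\,(1,y_\alpha,\dots,y_\alpha^{n-1})$, $\alpha\in K$. Put
$N_K=X_{K^c}X_K^{-1}$. If $\ell_\alpha$ $(\alpha\in K)$ are the Lagrange basis
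polynomials for the nodes in $K$, then
\begin{equation}
 (N_K)_{\beta\alpha}=\sqrt{\frac{w_\beta}{w_\alpha}}\,\ell_\alpha(y_\beta),
 \qquad
 \|N_K\|^2=\max_p\frac{\sum_{\beta\notin K}w_\beta p(y_\beta)^2}
 {\sum_{\alpha\in K}w_\alpha p(y_\alpha)^2},\label{eq:N}
\end{equation}
where $p$ runs over the nonzero real polynomials of degree less than $n$. With
$Z_K=\mathrm{diag}(\zeta_\alpha)_{\alpha\in K}$, (\ref{eq:tau}) gives
\begin{equation}
 F(\zeta)=f_K\det(Z_K+N_K^TZ_{K^c}N_K).\label{eq:FN}
\end{equation}
Dimensions of subsets of $\hT$ are real dimensions of semialgebraic sets
\cite{BCR}, and the empty set has negative dimension.

\begin{lemma}\label{lemma:torus}
(i) $\cZ$ is empty if and only if $\|N_K\|<1$ for some $K$.

(ii) If $\|N_K\|>1$ for all $K$, then $\dim\cZ\ge2n-2$.
\end{lemma}

\begin{proof}
If $\|N_K\|<1$, then $\cZ=\emptyset$ by (\ref{eq:FN}), because $Z_K$ and
$Z_{K^c}$ are unitary.

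Suppose that $\dim\cZ\le2n-3$. For $S\subset\cI$, let $z^S$ be the vector with
entries $z$ on $S$ and $1$ elsewhere. Call $\omega\in\hT$ \emph{good} if none
of the tori
\[
 \{\omega\,z_1^S\,z_2^{\{\beta\}}:|z_1|=|z_2|=1\}
 \qquad(S\subset\cI,\ \beta\notin S)
\]
meets $\cZ$. The other points form a set of dimension at most $2n-1$, so the
good points are dense.

For good $\omega$, let $\ind(S)$ be the number of zeros of
$z\mapsto F(\omega z^S)$ in $|z|<1$. This is a winding number. Since $F$ has no
zero on the above tori, $\ind(S\cup\{\beta\})=\ind(S)+\ind(\{\beta\})$. Now $F$
is affine in each variable and homogeneous of degree $n$, so
$\ind(\{\beta\})\in\{0,1\}$ and $\ind(\cI)=n$. Hence the set
$K=\{\beta:\ind(\{\beta\})=1\}$ has $n$ elements, and $\ind(K^c)=0$.

If $\cZ=\emptyset$, take $\omega=(1,\dots,1)$. Then
$F(z^{K^c})=f_K\det(I+zN_K^TN_K)$ has no zero in $|z|\le1$, so $\|N_K\|<1$.
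This proves (i). In general, let $\omega\to(1,\dots,1)$ through good points
with the same $K$. By Hurwitz's theorem, $\det(I+zN_K^TN_K)$ has no zero in
$|z|<1$, so $\|N_K\|\le1$. This proves (ii).
\end{proof}

The reduction restricts the sets $K$ which can occur. For $s\in\{1,-1\}^n$ let
$K_s=\{-s_jj:1\le j\le n\}$. We shall use the following elementary fact.
\begin{itemize}
\item[($*$)] If weights on the $d$ distinct zeros of a polynomial $R$ of degree
$d$ annihilate all polynomials of degree at most $d-2$, then they are
proportional to the values of $1/R'$.
\end{itemize}

\begin{lemma}\label{lemma:K}
(i) $N_{K_s}=S_1M_sS_2$, where $S_1,S_2$ are diagonal matrices with diagonal
entries $\pm1$.

(ii) If $K$ is not one of the sets $K_s$, then $\|N_K\|>1$.
\end{lemma}

\begin{proof}
(i) The nodes in $K_s$ are the $-b_j$ and the other nodes are the $b_i$. The
weight at $\pm b_j$ is
$|c_j|^{\pm s_j}/(2a_j^3\prod_{l\ne j}|b_j^2-b_l^2|)$. The Lagrange polynomial
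of the node $-b_j$ takes at $b_i$ the value
\[
 \frac{2b_i}{b_i+b_j}\,
 \frac{\prod_{l\ne i}(b_i+b_l)}{\prod_{l\ne j}(b_l-b_j)}.
\]
Substitution in (\ref{eq:N}) gives (\ref{eq:M}), up to a sign depending on $i$
and a sign depending on $j$.

(ii) Suppose $\|N_K\|\le1$. The sets $E=\{j>0:j,-j\in K\}$ and
$E'=\{j>0:j,-j\notin K\}$ have the same cardinality $d\ge1$. Let $p_0$ be the
product of $y-y_\alpha$ over the $n-2d$ indices $\alpha\in K$ with
$-\alpha\notin K$, and put $\tilde w_\alpha=w_\alpha p_0(y_\alpha)^2$. Take
$p=p_0h$ in (\ref{eq:N}) and drop nonnegative terms from the numerator. This
gives
\begin{equation}
 \sum_{|\beta|\in E'}\tilde w_\beta h(y_\beta)^2\le
 \sum_{|\alpha|\in E}\tilde w_\alpha h(y_\alpha)^2\qquad(\deg h<2d).
 \label{eq:ineq}
\end{equation}
Replacing $h(y)$ by $h(-y)$, we see that (\ref{eq:ineq}) also holds for the
weights $\tilde w_{-\alpha}$.

We claim that it holds for the weights
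$(\tilde w_\alpha\tilde w_{-\alpha})^{1/2}$. As in (\ref{eq:N}),
(\ref{eq:ineq}) says that a $2d\times2d$ matrix $X$ has norm at most $1$. The
matrices for the other two systems of weights are $D_1^2XD_2^2$ and $D_1XD_2$
respectively, with positive diagonal $D_1,D_2$. The number $\|D_1XD_2\|^2$ is
the spectral radius of $X^TD_1^2XD_2^2$, so it is at most
$\|X\|\,\|D_1^2XD_2^2\|\le1$. This proves the claim.

Let $R(z)=\prod_{l\in E\cup E'}(z-k_l^2)$. For $j\in E\cup E'$, (\ref{eq:u})
gives $(\tilde w_j\tilde w_{-j})^{1/2}=1/(2a_j^3|R'(k_j^2)|)$. Choosing
$h=g(y^2)$ and $h=yg(y^2)$ with $\deg g<d$, we obtain
\[
 \sum_{j\in E'}\frac{a_j^e\,g(k_j^2)^2}{|R'(k_j^2)|}\le
 \sum_{j\in E}\frac{a_j^e\,g(k_j^2)^2}{|R'(k_j^2)|}
 \qquad\text{for $e=-3$ and $e=1$}.
\]
Both sides are positive definite forms in $g$. Their determinants are
$\prod_{E'}a_j^e$ and $\prod_Ea_j^e$, each divided by
$\prod_{j\in E,\,l\in E'}|k_j^2-k_l^2|$. Since $e$ takes both signs,
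$\prod_{E'}a_j=\prod_Ea_j$. Two ordered positive definite forms with the same
determinant are equal. By polarization and ($*$), $a_j^e$ is then constant on
$E\cup E'$. This contradicts the distinctness of the $a_j$.
\end{proof}

\begin{lemma}\label{lemma:disjoint}
If $n\ge2$, at most one $s$ satisfies $\|M_s\|\le1$.
\end{lemma}

\begin{proof}
Suppose that $\|N_K\|\le1$ and $\|N_L\|\le1$ with $K\ne L$. Adding the two
inequalities given by (\ref{eq:N}), we get
\[
 \sum_{\beta\notin K\cup L}w_\beta p(y_\beta)^2\le
 \sum_{\alpha\in K\cap L}w_\alpha p(y_\alpha)^2\qquad(\deg p<n).
\]
If $K\cap L\ne\emptyset$, this fails for $p=\prod_{K\cap L}(y-y_\alpha)$. If
$L=K^c$, the two forms in (\ref{eq:N}) are equal. By ($*$) all $u_\alpha$ are
then equal, which contradicts (\ref{eq:u}).
\end{proof}

\section{Examples}\label{sect:eg}

For $n=1$ we have $\|M_{\pm1}\|=|c_1|^{\pm1}$. So $m<1$ is the known condition
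$|c_1|\ne1$ of \cite{Zhou}.

For $n=2$ put $e_j=|c_j|^{s_j}$. Then $|\det M_s|=e_1e_2$. A real $2\times2$
matrix $M$ has norm less than $1$ exactly when $|\det M|<1$ and
$\mathrm{tr}\,M^TM<1+(\det M)^2$. Hence $\|M_s\|<1$ if and only if $e_1e_2<1$
and
\begin{equation}
 (b_1+b_2)^2(e_1^2+e_2^2)+4a_1a_2(a_1^2+a_2^2)e_1e_2
 <(b_1-b_2)^2(1+e_1^2e_2^2).\label{eq:n2}
\end{equation}
For $s=(1,1)$ and $|c_1|=|c_2|$ this reads
\begin{equation}
 |c_1|<\frac{\sqrt{a_1^2-a_1a_2+a_2^2}-\sqrt{a_1a_2}}{|a_1-a_2|}.
 \label{eq:delta2}
\end{equation}
This bound tends to $0$ as $a_2\to a_1$. For $s=(1,-1)$, on the other hand,
every pair with $|c_1|<|c_2|$ satisfies $\|M_s\|<1$ once $a_2$ is close enough
to $a_1$. So the regions with mixed signs can be much larger than those of
small or large parameters.

For any $n$ and $s=\pm(1,\dots,1)$, the sum of the squared entries of $M_s$ is
$\sum_{i,j}2a_ia_j\rho_i\rho_j/(a_i^2+a_j^2)$, and $|(M_s)_{jj}|=\rho_j$.
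Therefore
\[
 \max_j\rho_j\le\|M_s\|\le\sum_j\rho_j,
\]
and $\sum_j\rho_j<1$ is a simple sufficient condition for $m<1$.

\section{Globalness and singularities of the solutions}\label{sect:global}

The orbit $\zeta(x,t)$ can come arbitrarily close to $\cZ$ without meeting it.
To produce actual poles we need a transversal intersection. We begin with an
algebraic lemma.

\begin{lemma}\label{lemma:irr}
(i) Let $0<d<N$. A polynomial $\sum_{|L|=d}p_L\zeta_L$ in $N$ variables, with
all $p_L\ne0$, is irreducible.

(ii) If $n\ge2$, then $F$ and $\check F=\sum_{|K|=n}f_{K^c}\zeta_K$ are
coprime. Both vanish on $\cZ$.
\end{lemma}

\begin{proof}
(i) The factors in a nontrivial factorization are homogeneous and involve
complementary nonempty sets of variables $S$ and $S^c$. Then $|L\cap S|$ is the
same for all $L$, which is impossible.

(ii) On $\hT$ we have $\check F=\zeta_{\cI}F^*$. By (i), a common factor would
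make $f_{K^c}/f_K$ independent of $K$. By (\ref{eq:F}) all $u_\alpha$ would
then be equal, contrary to (\ref{eq:u}).
\end{proof}

We use the following form of Ax's theorem \cite{Ax}. \emph{If
$\psi_1,\dots,\psi_d$ $(d\ge1)$ are germs of holomorphic functions of one
variable, linearly independent over $\hq$ modulo constants, then
$\hc(\psi_1,\dots,\psi_d,\E{\psi_1},\dots,\E{\psi_d})$ has transcendence degree
at least $d+1$ over $\hc$.}

Identify the tangent spaces of $\hT$ with $\hr^{\cI}$ by angle coordinates. Let
$\Lambda$ be the plane spanned by $(y_\alpha)$ and $(y_\alpha^2)$.

\begin{lemma}\label{lemma:trans}
Let $n\ge2$ and let $a$ be nonresonant. If $Y\subset\cZ$ is a real analytic
submanifold of dimension $2n-2$, then $T_\omega Y\cap\Lambda=0$ for some
$\omega\in Y$.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $Y$, the dimension of $T_\omega Y\cap\Lambda$ is
constant, and $Y$ carries a nowhere vanishing analytic vector field with values
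in $\Lambda$. Its integral curve through $\omega\in Y$ has the form
$\omega\E{-\I\varphi(x(v),t(v))}$, where $(x(v),t(v))$ is a nonconstant
analytic arc through the origin.

\emph{Step 1: the arc is straight.} Along the arc put
$\psi_\alpha=-\I(\varphi_\alpha-\varphi_1)$ for $\alpha\ne1$. If the arc does
not lie in a line, an integer relation modulo constants among these $2n-1$
functions gives a solution of (\ref{eq:res}). So there is none, and by Ax's
theorem the $\psi_\alpha$ and $\E{\psi_\alpha}$ generate a field of
transcendence degree at least $2n$. But the $\psi_\alpha$ are linear in $x(v)$
and $t(v)$. By Lemma~\ref{lemma:irr}(ii) and homogeneity, the $\E{\psi_\alpha}$
satisfy two coprime polynomial equations. So the transcendence degree is at
most $2+(2n-3)<2n$, a contradiction.

\emph{Step 2: the direction of the line.} By Step 1, for each $\omega\in Y$
there is a nonconstant real polynomial $g$ of degree at most two such that
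\begin{equation}
 \sum_{|K|=n}f_K\omega_K\exp\Big(-\I v\sum_{\alpha\in K}g(y_\alpha)\Big)=0
 \qquad(v\in\hr).\label{eq:line}
\end{equation}
The maximum of $\sum_Kg(y_\alpha)$ must be attained by at least two sets $K$.
So the $n$th and $(n+1)$st largest values of $g$ at the nodes coincide, say
$g(y_\alpha)=g(y_\beta)$. Since $g$ takes no value three times, there are
exactly two maximizing sets, and they differ by exchanging $\alpha$ and
$\beta$. Their terms cancel and all $f_K$ are positive, so
$\omega_\alpha=-\omega_\beta$.

Scaling $g$ and adding a constant to it do not affect (\ref{eq:line}). So we
may take $g=(y-y_\alpha)(y-y_\beta)$. It is positive at $n-1$ nodes and
negative at $n-1$ nodes. There are finitely many such pairs
$\{\alpha,\beta\}$, and for each of them the conditions on $\omega$ are closed.
After shrinking $Y$ again, the same pair serves for all $\omega\in Y$.

\emph{Step 3: a contradiction.} Let $F_0$ be the polynomial in the other $2n-2$
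variables obtained from $F$ by setting $\zeta_\alpha=-1$ and $\zeta_\beta=1$.
Give $\zeta_\eta$ the weight $g(y_\eta)$. By (\ref{eq:line}), every weighted
homogeneous component of $F_0$ vanishes on
\[
 Y_0=\{(\omega_\eta/\omega_\beta)_{\eta\ne\alpha,\beta}:\omega\in Y\},
\]
a set of dimension at least $2n-3$. The unit torus is totally real, so the
Zariski closure of $Y_0$ in $\hc^{2n-2}$ has complex dimension at least $2n-3$.
Hence the components of $F_0$ have a common irreducible factor. This factor is
weighted homogeneous and divides $F_0$.

Let $n\ge3$. The part of $F_0$ of highest total degree is $\sum f_L\zeta_L$,
summed over all $n$-element subsets $L$ of the $2n-2>n$ remaining indices. It
is irreducible by Lemma~\ref{lemma:irr}(i), hence so is $F_0$. Thus $F_0$ is
weighted homogeneous, and all these $L$ have the same weight. Then $g$ is
constant on the remaining nodes, although it takes both signs there.

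Let $n=2$ and, say, $k_1<k_2$. Exactly one node lies between $y_\alpha$ and
$y_\beta$, so $\{y_\alpha,y_\beta\}$ is $\{-k_1,k_2\}$ or $\{k_1,-k_2\}$. The
two remaining weights are nonzero and their sum is $2(k_2-k_1)^2\ne0$. So the
component of $F_0$ of weight zero is the nonzero constant
$-f_{\{\alpha,\beta\}}$, which cannot vanish on $Y_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q$ be the solution of (\ref{eq:DNLS}) obtained from the zero seed by the
Darboux transformation of degree $2n$ with eigenvalues $a_j\E{\pi\I/4}$ and
nonzero constants $c_j$, where the $a_j>0$ are distinct. Let $m$ be given by
(\ref{eq:m}).

(i) If $m<1$, then $q$ is real analytic and quasi-periodic on $\hr^2$, and it
is bounded together with all its derivatives.

(ii) If $a$ is nonresonant and $m=1$, then $q$ is unbounded. If moreover
$n\ge2$ and the minimum in (\ref{eq:m}) is attained at $s=\pm(1,\dots,1)$, then
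$q$ is still real analytic on all of $\hr^2$.

(iii) If $a$ is nonresonant and $m>1$, then $q$ is not global. More precisely,
there is $L>0$ such that every disc of radius $L$ in $\hr^2$ contains a point
$(x_0,t_0)$ for which $q(\cdot,t_0)$ has a pole at $x_0$ or at $-x_0$.

In particular, for nonresonant $a$ the solution is global and bounded if and
only if $m<1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma:torus}(i) and \ref{lemma:K}, $\cZ$ is empty if and only if
$m<1$. For nonresonant $a$ we have $\Omega=\hT$. So Theorem~\ref{thm:orbit}
gives (i) and the first assertion of (ii).

For the second assertion of (ii), let $M=\pm M_s$ with the sign that makes all
entries positive. Then $\|M\|=1$. By the Perron--Frobenius theorem, the
eigenvalue $1$ of $M^TM$ is simple and has a positive eigenvector $e$. The
eigenvalue $1$ of $MM^T$ is then simple with the positive eigenvector $Me$.

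Suppose $F(\zeta)=0$ with $\zeta\in\hT$, and put $K=K_s$. By (\ref{eq:FN}) and
Lemma~\ref{lemma:K}(i), there is a vector $\xi\ne0$ with
$Z_K\xi=-M^TZ_{K^c}M\xi$. Then
\[
 \|\xi\|=\|M^TZ_{K^c}M\xi\|\le\|M\xi\|\le\|\xi\|.
\]
So $\xi$ is a multiple of $e$, and $Z_{K^c}Me$ is a multiple of $Me$. It
follows that $Z_{K^c}=zI$ for a scalar $z$, and then $Z_K=-zI$. In particular
$\zeta_j/\zeta_{-j}=-1$ for all $j$. On the orbit, (\ref{eq:sigma}),
(\ref{eq:red}) and (\ref{eq:tau}) give
$\zeta_j/\zeta_{-j}=\I\varepsilon\E{-4\I k_jx}$. A zero of $\tau$ therefore
requires
\begin{equation}
 \E{-4\I k_jx}=\I\varepsilon\qquad(j=1,\dots,n).\label{eq:hit}
\end{equation}
Then $4k_1x$ and $4k_2x$ are odd multiples of $\pi/2$, so $k_1/k_2$ is
rational, contrary to nonresonance. Thus $\tau(\sigma(x,t))$ never vanishes.
Since $\sigma(x,t)^\sharp=\sigma(-x,t)$, every point is regular.

(iii) Here $n\ge2$, because $m\le1$ when $n=1$. By Lemmas~\ref{lemma:K} and
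\ref{lemma:torus}(ii), $\dim\cZ\ge2n-2$. So the semialgebraic set $\cZ$
contains a real analytic submanifold $Y$ of dimension $2n-2$. By
Lemma~\ref{lemma:trans}, the map
\[
 Y\times\hr^2\to\hT,\qquad(\omega,x,t)\mapsto\omega\E{\I\varphi(x,t)}
\]
is a local diffeomorphism at some point $(\omega_0,0,0)$. Hence there is a
nonempty open set $O\subset\hT$ such that, for every $\zeta\in O$,
$F(\zeta\E{-\I\varphi(x,t)})=0$ for some $(x,t)$ in the unit disc. As $F$ is
homogeneous, $O$ may be taken invariant under multiplication by unimodular
scalars.

By Kronecker's theorem the open sets $O\E{\I\varphi(x,t)}$, $(x,t)\in\hr^2$,
cover $\hT$. Finitely many of them suffice, say with $x^2+t^2<(L-1)^2$. Apply
this to the value of $\zeta(x,t)$ at the centre of any disc of radius $L$. It
follows that the disc contains a zero $(x_0,t_0)$ of $\tau$. By
Lemma~\ref{lemma:lax}(ii), $q(x,t_0)$ or
$r(x,t_0)=-\varepsilon q^*(-x,t_0)$ has a pole at $x=x_0$.
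\end{proof}

\begin{corollary}
(i) For nonresonant $a$, the set of $c\in(\hc\setminus\{0\})^n$ giving global
bounded solutions has exactly $2^n$ connected components. They are the sets
$\{c:\|M_s\|<1\}$.

(ii) Let $M^0$ be the matrix $M_{(1,\dots,1)}$ at $|c_1|=\dots=|c_n|=1$, and
let $\delta_*=1/\|M^0\|$. For every $a$, the solution is global and bounded if
$0<|c_j|<\delta_*$ for all $j$. For nonresonant $a$, no larger constant has
this property.

(iii) In the space of all parameters $(a,c)$, resonant or not, the interior of
the set giving global bounded solutions is exactly $\{m<1\}$.
\end{corollary}

\begin{proof}
The matrix $M_s$ has the form $WM_s^0W$, where
$W=\mathrm{diag}(|c_j|^{s_j/2})$ and $M_s^0$ does not depend on $c$. So
$\|M_s\|$ is nondecreasing in each $|c_j|^{s_j}$, and it is homogeneous of
degree one in these variables. Each set in (i) is therefore open, nonempty and
connected. They are disjoint by Lemma~\ref{lemma:disjoint}, or directly if
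$n=1$. This proves (i).

If all $|c_j|<\delta_*$, then $\|M_{(1,\dots,1)}\|<1$. If all
$|c_j|=\delta_*$, then $m=1$ by the same disjointness. This proves (ii).

The set $\{m<1\}$ is open. For (iii) it remains to approximate any point with
$m\ge1$ by nonresonant points with $m\ge1$. For $n=1$ every $a$ is nonresonant.
Let $n\ge2$. If $m=\|M_s\|=1$, a slight increase of all $|c_j|^{s_j}$ gives
$m>1$, by Lemma~\ref{lemma:disjoint}. Finally, $\{m>1\}$ is open and the
nonresonant $a$ are dense.
\end{proof}

For $n=2$, nonresonance means that $a_1^2/a_2^2$ is irrational, and $\delta_*$
is the right side of (\ref{eq:delta2}).

\begin{remark}
Nonresonance cannot be omitted from the necessity of $m<1$. Take $n=2$,
$k_2=2k_1$ and $\|M_{(1,1)}\|=1$. Then (\ref{eq:hit}) has no solution, and
$\sigma$ is periodic in $x$ and $t$. So $q$ is global and bounded although
$m=1$. For resonant $a$ the exact criterion is that of
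Theorem~\ref{thm:orbit}.
\end{remark}

\begin{remark}
The substitutions $(\mu_j,c_j)\to(-\mu_j,-c_j)$ and
$(\mu_j,c_j)\to(\mu_j^*,\varepsilon/c_j^*)$ do not change $G$. So the results
cover all eigenvalues whose arguments are odd multiples of $\pi/4$. Other
arguments are not treated here. We also leave open which of the unbounded
solutions with $\|M_s\|=1$ are smooth when $s$ has mixed signs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~J. Ablowitz and Z.~H. Musslimani, Integrable nonlocal nonlinear
Schr\"odinger equation, Phys. Rev. Lett. 110 (2013), 064105.

\bibitem{AH} C.~E. Avellar and J.~K. Hale, On the zeros of exponential
polynomials, J. Math. Anal. Appl. 73 (1980), 434--452.

\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971),
252--268.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry,
Springer, 1998.

\bibitem{CLW} J. Chen, Y. Lu and B. Wang, Global Cauchy problems for the
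nonlocal (derivative) NLS in $E^s_\sigma$, arXiv:2207.04485.

\bibitem{FPT} M. Forsberg, M. Passare and A. Tsikh, Laurent determinants and
arrangements of hyperplane amoebas, Adv. Math. 151 (2000), 45--70.

\bibitem{Imai} K. Imai, Generalization of the Kaup--Newell inverse scattering
formulation and Darboux transformation, J. Phys. Soc. Japan 68 (1999),
355--359.

\bibitem{KN} D.~J. Kaup and A.~C. Newell, An exact solution for a derivative
nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978), 798--801.

\bibitem{Kondo} T. Kondo, Nowhere continuity of the flow map of an integrable
derivative nonlinear Schr\"odinger system on the torus, arXiv:2607.05796.

\bibitem{LLF} Y. Li, X. Liu and E. Fan, Existence of global solutions for the
nonlocal derivative nonlinear Schr\"odinger equation by the inverse scattering
transform method, arXiv:2307.15837.

\bibitem{MK} X. Ma and Y. Kuang, Inverse scattering transform for a nonlocal
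derivative nonlinear Schr\"odinger equation, Theoret. Math. Phys. 210 (2022).

\bibitem{NW} K. Nakanishi and B. Wang, Global wellposedness of general
nonlinear evolution equations for distributions on the Fourier half space,
J. Funct. Anal. (2025).

\bibitem{SSZ} Y. Shi, S.-F. Shen and S.-L. Zhao, Solutions and connections of
nonlocal derivative nonlinear Schr\"odinger equations, Nonlinear Dyn. 95
(2019), 1257--1267.

\bibitem{Steudel} H. Steudel, The hierarchy of multi-soliton solutions of the
derivative nonlinear Schr\"odinger equation, J. Phys. A 36 (2003), 1931--1946.

\bibitem{THL} W.-J. Tang, Z.-N. Hu and L. Ling, Bounded multi-soliton solutions
and their asymptotic analysis for the reversal-time nonlocal nonlinear
Schr\"odinger equation, Commun. Theor. Phys. 73 (2021), 105001.

\bibitem{Yang} J. Yang, General $N$-solitons and their dynamics in several
nonlocal nonlinear Schr\"odinger equations, arXiv:1712.01181.

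\bibitem{Zhou} Z.-X. Zhou, Darboux transformations and global solutions for a
nonlocal derivative nonlinear Schr\"odinger equation, Commun. Nonlinear Sci.
Numer. Simul. 62 (2018), 480--488; arXiv:1612.04892.

\end{thebibliography}

\end{document}
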